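\documentclass[a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}

\def \CC {\mathbb{C}}
\def \PP {\mathbb{P}}
\def \Ccal {\mathcal{C}}
\def \Ocal {\mathcal{O}}

\title[Hyperbolicity of surfaces in Fano threefolds]{A short proof of algebraic hyperbolicity for surfaces in Fano threefolds with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    We give a short proof of Seo's theorem on the algebraic hyperbolicity of very general surfaces in general Fano threefolds with Picard number one.
    One argument covers all seventeen deformation classes, and it applies to every smooth member of each class.
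\end{abstract}

\maketitle

%---------------------------------------------------------------------

\section{Introduction}\label{sec:intro}

The ground field is $\CC$, and Fano threefolds are smooth.
Let $S$ be a projective variety with an ample divisor $H$.
One calls $S$ \textit{algebraically hyperbolic} if, for some $\varepsilon > 0$, the geometric genus $g$ and the $H$-degree $e$ of every integral curve on $S$ satisfy
\[
    2g-2 \geq \varepsilon e.
\]
The notion goes back to Demailly \cite{Demailly1997}, who showed that it follows from Kobayashi hyperbolicity.

Clemens \cite{Clemens1986} and Ein \cite{Ein1988, Ein1991} bounded the genus of a curve on a very general hypersurface by deforming the curve along with the hypersurface.
Chiantini, Lopez and Ran \cite{CLR2001} obtained such bounds in any ambient variety, provided that the deformations fill it up.
Coskun and Riedl \cite{CR2019} used scrolls to reach the borderline case of quintic surfaces, and in \cite{CR2023} they extended their method to ambient varieties with a dense group orbit.
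Later work treats homogeneous varieties \cite{Mioranci2023, DR2025, KS2026}, weighted projective spaces \cite{Wang2025} and complete intersections \cite{Seo2026}.

Now let $X$ be a Fano threefold with Picard number one.
Write $H$ for the ample generator of the Picard group, and define the index $r$ by $-K_X \sim rH$.
Seo proved the following.

\begin{thm}[{\cite[Theorem~1.2]{Seo2025}}] \label{thm:main}
    Assume that $X$ is general in its deformation class, and let $S$ be a very general member of $|aH|$, where $a \geq 1$.
    \begin{itemize}
        \item For the weighted hypersurfaces \textbf{1-1}, \textbf{1-11} and \textbf{1-12}, the condition $a \geq r+2$ is sufficient for $S$ to be algebraically hyperbolic.
        \item For the remaining classes, the condition $a \geq r+1$ is necessary and sufficient.
    \end{itemize}
\end{thm}

To make a group action available, the proof in \cite{Seo2025} uses Mukai's models and moves $X$ inside a Grassmannian or a weighted projective space.
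The equations of $X$ then enter the estimates, so the proof goes class by class.
It needs section-dominating sheaves on weighted projective spaces, the Noether--Lefschetz theorem, and tables of vanishing results drawn from Bott's theorem.

We keep $X$ fixed and move only $S$.
None of these tools is then needed, and we obtain an explicit estimate without assuming that $X$ is general.

\begin{thm} \label{thm:genus}
    Let $X$ be any Fano threefold with Picard number one, let $a \geq r+1$, and let $S \in |aH|$ be very general.
    For every integral curve on $S$, of geometric genus $g$ and degree $e$, we have
    \begin{enumerate}
        \item $2g-2 \geq (a-r-1)e$;
        \item $2g-2 \geq e/(aH^3)$, if $a = r+1$ and $X$ is not of class \textbf{1-1} or \textbf{1-11}.
    \end{enumerate}
\end{thm}

This includes special threefolds such as that of Mukai and Umemura.
It also includes class \textbf{1-12} with $a=3$, which is left open in \cite{Seo2025}.

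Here is the idea.
As $S$ moves, a curve on $S$ sweeps out either a surface $D$ or all of $X$.
In the first case the curve is $D \cap S$ by Bertini's theorem, and adjunction bounds its genus.
In the second case we lift the monomials of degree $a$ in the sections of $H$ to the normal bundle of the curve in $X$.
Either the lifts split this bundle, which gives more than we need, or some of them generate a rank two subsheaf that defines a scroll through the curve.

The second case rests on known ideas.
The lifting of monomials comes from \cite{CLR2001}, and for curves that sweep out $X$, inequality (1) is a case of the bounds proved there.
The subsheaves $E_u$ in Lemma~\ref{lem:monomials} correspond to the monomial slices of Ran \cite{Ran1999}.
Lemma~\ref{lem:scroll} is the scroll argument of \cite{CR2019}; see also \cite[Lemma~3.3]{Seo2026}.
Our contribution is to notice that these ideas suffice on $X$ itself: the first case makes the group action unnecessary, and the splitting takes the place of section domination.
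All these steps are proved below.

We mention that Guo, Hou and Xie \cite{GHX2026} have announced a proof of the Green--Griffiths--Lang conjecture for surfaces.
That much deeper result would reduce the hyperbolicity of $S$ to the absence of rational and elliptic curves, which would still have to be proved.
We do not use it.

Section~\ref{sec:preliminaries} recalls what we need about $|H|$ and sets up the deformation.
Section~\ref{sec:lemmas} contains three lemmas, and Section~\ref{sec:proof} combines them.

\begin{notation}
    Degrees of curves in $X$ are taken with respect to $H$.
    For a vector bundle $E$, the projective bundle $\PP(E)$ parametrizes rank one quotients.
    Deformation classes are numbered as in \cite{Seo2025}.
\end{notation}

%---------------------------------------------------------------------

\section{Preliminaries}\label{sec:preliminaries}

\subsection{The ample generator.} \label{subsec:generator}
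By Iskovskikh's classification (\cite{Iskovskikh1977}, see also \cite[\S 12.2]{IP1999}), the divisor $H$ is very ample unless $X$ appears in the following table.
There $\Ocal_X(H) = \Ocal_X(1)$, and $q_i$ is a form of degree $i$ in the variables $x$ of weight one.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
class & $X$ & $r$ & $H^3$ \\ \hline
\textbf{1-1} & a sextic in $\PP(1^4,3)$ & $1$ & $2$ \\ \hline
\textbf{1-11} & a sextic in $\PP(1^3,2,3)$ & $2$ & $1$ \\ \hline
\textbf{1-12} & $\{ y^2 = q_4(x) \} \subset \PP(1^4,2)$ & $2$ & $2$ \\ \hline
\textbf{1-2} (special) & $\{ y^2 = q_4(x),\ q_2(x) = 0 \} \subset \PP(1^5,2)$ & $1$ & $4$ \\ \hline
\end{tabular}
\end{center}
The system $|aH|$ is base point free for all $a \geq 1$, except that $|H|$ has one base point in class \textbf{1-11}.
If $H$ is very ample and $H^3 \leq 2$, then $X$ is $\PP^3$ or a quadric, so $r \geq 3$.
Together with the table, this shows that
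\begin{equation} \label{eqn:degree}
    rH^3 \geq 2, \text{ with equality only in classes \textbf{1-1} and \textbf{1-11}}.
\end{equation}

\subsection{Setup.} \label{subsec:setup}
Fix $X$ and $a \geq r+1$.
Put $V = H^0(X, \Ocal_X(aH))$, and let $S_s$ be the divisor of a nonzero $s \in V$.
A \textit{family of type $(g,e)$} consists of a smooth irreducible variety $B$ and morphisms
\[
    V \setminus \{0\} \xleftarrow{\ \beta\ } B \xleftarrow{\ \pi\ } \Ccal \xrightarrow{\ F\ } X,
\]
where $\pi$ is smooth and projective, its fibers $C_b$ are connected curves of genus $g$, and $F$ maps each $C_b$ birationally onto a curve of degree $e$ in $S_{\beta(b)}$.

The pairs formed by a section $s$ and an integral curve on $S_s$ are parametrized by an open subset of a relative Hilbert scheme, which has countably many components.
In characteristic zero, a family of integral curves can be normalized simultaneously over a dense open subset of its reduced base.
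By Noetherian induction, countably many families as above therefore account for all such pairs.
A very general $s$ avoids the images of those $\beta$ that are not dominant.
Hence \textit{it suffices to prove the inequalities of Theorem~\ref{thm:genus} for the type $(g,e)$ of a family with $\beta$ dominant.}

Fix such a family, and then choose a very general point $b \in B$.
The section $s = \beta(b)$ is very general in $V$, and $d\beta: T_bB \rightarrow V$ is surjective by generic smoothness.
Write
\[
    S = S_s, \qquad C = C_b, \qquad f = F|_C, \qquad L = f^{\ast}\Ocal_X(H).
\]
The surface $S$ is smooth and irreducible, and it misses the base locus of $|H|$.
Thus $|H|$ defines a finite morphism $\varphi: S \rightarrow \PP^n$.
Let $N$ be the quotient of $f^{\ast}T_X/T_C$ by its torsion, a vector bundle of rank two on $C$.

\begin{prop} \label{prop:normal}
    The bundle $N$ has the following properties.
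    \begin{enumerate}
        \item $2g-2 \geq \deg N - re$.
        \item There is a surjection $\delta: N \rightarrow L^{a}$ such that $f^{\ast}t$ lifts to a global section of $N$ for every $t \in V$.
        \item If $F$ is dominant, then $N$ is generically generated by global sections.
    \end{enumerate}
\end{prop}

\begin{proof}
    The sheaf $f^{\ast}T_X/T_C$ has degree $re + 2g-2$, which gives (1).

    The normal bundle of the fiber $C$ in $\Ccal$ is $T_bB \otimes \Ocal_C$, so $dF$ induces a map
    \[
        \kappa: T_bB \otimes \Ocal_C \rightarrow N.
    \]
    If $F$ is dominant, then $dF$ is surjective at a general point of $C$, and so is $\kappa$.
    This gives (3).

    The differential $ds: T_X|_S \rightarrow \Ocal_S(aH)$ is surjective with kernel $T_S$, so it induces a surjection $\delta: N \rightarrow L^a$.
    For every $p \in \Ccal$, the section $\beta(\pi(p))$ vanishes at $F(p)$.
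    Differentiating this identity at the points of $C$, we get
    \[
        f^{\ast}(d\beta(v)) + \delta(\kappa(v)) = 0 \qquad \text{for all } v \in T_bB.
    \]
    Since $d\beta$ is surjective, (2) follows.
\end{proof}

%---------------------------------------------------------------------

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Curves on a fixed surface.}
The first lemma handles the families for which $F$ is not dominant.

\begin{lem} \label{lem:surface}
    Let $D \subset X$ be an integral surface.
    For general $S \in |aH|$, the curve $D \cap S$ is irreducible, and its geometric genus $g$ and degree $e$ satisfy
    \[
        2g-2 \geq \left( a-1-\frac{2}{H^3} \right) e.
    \]
\end{lem}

\begin{proof}
    Let $\mu: D' \rightarrow D$ be a resolution, and let $A$ be the pullback to $D'$ of a member of $|H|$ not containing $D$.
    Then $A$ is effective and nef, and $A^2 = H^2 \cdot D \geq H^3$ because $D$ is linearly equivalent to a positive multiple of $H$.
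    Kawamata--Viehweg vanishing \cite[Theorem~4.3.1]{Lazarsfeld2004} gives $H^1(D', \Ocal(-A)) = 0$.
    Hence $h^0(\Ocal_A) = 1$ and
    \[
        A \cdot (K_{D'} + A) = -2\chi(\Ocal_A) \geq -2.
    \]

    The pullback of $|aH|$ to $D'$ is base point free and defines a generically finite map.
    By Bertini's theorem, $\mu^{\ast}S \sim aA$ is a smooth irreducible curve, and it meets the open set where $\mu$ is an isomorphism.
    It is therefore the normalization of $D \cap S$.
    Thus $e = aA^2 \geq aH^3$, and
    \[
        2g-2 = aA \cdot (K_{D'} + aA) \geq (a-1)e - 2a \geq (a-1)e - \frac{2e}{H^3}. \qedhere
    \]
\end{proof}

\subsection{Lifting monomials.}
In the next two lemmas, $C$ is a smooth connected projective curve, and $L$ is a line bundle of degree $e$ on $C$ generated by nonzero sections $x_0, \dots, x_n$.
Let $h: C \rightarrow \PP^n$ be the morphism that they define.
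By a \textit{scroll bundle} we mean a rank two vector bundle $E$ on $C$ together with surjections
\[
    \Ocal_C^{\oplus (n+1)} \rightarrow E \rightarrow L
\]
whose composition is $(x_0, \dots, x_n)$.
Such a bundle is globally generated, so $\deg E \geq 0$.

\begin{lem} \label{lem:monomials}
    Let $N$ be a rank two vector bundle on $C$ that is generically generated by global sections.
    Let $\delta: N \rightarrow L^a$ be a surjection such that every monomial $m$ of degree $a$ in $x_0, \dots, x_n$ lifts to a section $\widetilde{m} \in H^0(C,N)$.
    Then either $\deg N \geq ae$, or
    \[
        \deg N \geq (a-1)e + \deg E
    \]
    for some scroll bundle $E$.
\end{lem}

\begin{proof}
    Fix one lift of each monomial.
    For a monomial $u$ of degree $a-1$, let $E_u \subset N$ be the subsheaf generated by $\widetilde{ux_0}, \dots, \widetilde{ux_n}$.
    Since the $x_i$ generate $L$, we have $\delta(E_u) = u \cdot L \simeq L$.

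    Suppose that some $E_u$ has rank two.
    Then it is a scroll bundle, and the kernel of $E_u \rightarrow L$ is a nonzero subsheaf of the line bundle $\ker \delta$.
    Comparing degrees gives $\deg E_u - e \leq \deg N - ae$, as required.

    Suppose instead that every $E_u$ has rank one.
    Each $\widetilde{m}$ is nonzero, so it lies in a unique line subbundle of $N$, and this subbundle is the same for $ux_i$ and $ux_j$.
    Any two monomials of degree $a$ are connected by changing one factor at a time.
    So all the $\widetilde{m}$ lie in a single line subbundle $N' \subset N$.
    The monomials generate $L^a$, hence $\delta$ maps $N'$ onto $L^a$ and $\deg N' = ae$.
    The line bundle $N/N'$ has a nonzero section by the assumption on $N$.
    Therefore $\deg N \geq ae$.
\end{proof}

\subsection{Scrolls.}
The last lemma is needed only for $a = r+1$.

\begin{lem}[cf. \cite{CR2019}] \label{lem:scroll}
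    Assume that $h(C)$ lies on an integral surface $Z \subset \PP^n$ containing no line.
    Then every scroll bundle $E$ satisfies $\deg E \geq e/\deg Z$.
\end{lem}

\begin{proof}
    The first surjection defines a morphism $\psi: \PP(E) \rightarrow \PP^n$ that maps the fibers of $\PP(E) \rightarrow C$ onto lines.
    The class $\xi$ of $\psi^{\ast}\Ocal(1)$ is nef, and $\xi^2 = \deg E$.
    The second surjection defines a section $\Gamma \subset \PP(E)$ with $\psi|_{\Gamma} = h$, so $\xi \cdot \Gamma = e$.

    As $Z$ contains no line, some point $p$ in the image of $\psi$ lies outside $Z$.
    There is a hypersurface of degree $k \leq \deg Z$ containing $Z$ but not $p$: take the cone over $Z$ whose vertex is a general linear space of dimension $n-4$, or $Z$ itself if $n=3$.
    Its pullback by $\psi$ is an effective divisor of class $k\xi$ containing $\Gamma$.
    Hence
    \[
        0 \leq \xi \cdot (k\xi - \Gamma) = k \deg E - e. \qedhere
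    \]
\end{proof}

%---------------------------------------------------------------------

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
    We use the family and the notation of Section~\ref{subsec:setup}.

    Suppose first that $F$ is not dominant, and let $D$ be the closure of its image.
    This irreducible variety does not depend on $b$, so $S$ is general with respect to it.
    Since $f(C) \subset D \cap S \subsetneq D$, it is a surface.
    By Lemma~\ref{lem:surface}, we have $f(C) = D \cap S$ and
    \begin{equation} \label{eqn:surface}
        2g-2 \geq (a-r-1)e + \frac{rH^3-2}{H^3}\, e.
    \end{equation}

    Suppose next that $F$ is dominant.
    A general basis of $H^0(X, \Ocal_X(H))$ pulls back to nonzero sections $x_0, \dots, x_n$ generating $L$, and in these coordinates $h = \varphi \circ f$.
    Every monomial of degree $a$ in the $x_i$ is the pullback of an element of $V$.
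    So Proposition~\ref{prop:normal} and Lemma~\ref{lem:monomials} give
    \begin{equation} \label{eqn:dominant}
        2g-2 \geq (a-r)e \qquad \text{or} \qquad 2g-2 \geq (a-r-1)e + \deg E
    \end{equation}
    for a scroll bundle $E$.
    Since $rH^3 \geq 2$ and $\deg E \geq 0$, part (1) follows from \eqref{eqn:surface} and \eqref{eqn:dominant}.

    For part (2), let $a = r+1$ and exclude classes \textbf{1-1} and \textbf{1-11}.
    By part (1), the very general surface $S$ contains no rational curve.
    We claim that $Z = \varphi(S)$ contains no line.
    This is clear if $H$ is very ample, which is the only case needed for Theorem~\ref{thm:main}.
    Otherwise $X$ is in one of the last two rows of the table, and $S$ has an equation $y\,\ell(x) = c(x)$ with $\ell$ and $c$ general forms of degrees $a-2$ and $a$.
    The set $Z \cap \{\ell = 0\}$ is empty for $a=2$, and it lies in the smooth plane cubic $\{\ell = c = 0\}$ for $a=3$.
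    So $\ell$ cannot vanish identically on a line in $Z$, and $y = c/\ell$ would lift such a line to a rational curve on $S$.
    This proves the claim.

    Now $\deg Z \leq H^2 \cdot S = aH^3$, so Lemma~\ref{lem:scroll} gives $\deg E \geq e/(aH^3)$ in \eqref{eqn:dominant}.
    Also $rH^3 - 2 \geq 1$ by \eqref{eqn:degree}.
    Thus each of the three lower bounds in \eqref{eqn:surface} and \eqref{eqn:dominant} is at least $e/(aH^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Theorem~\ref{thm:genus}(1) shows that $S$ is algebraically hyperbolic whenever $a \geq r+2$.
    Assume now that $X$ is not of class \textbf{1-1} or \textbf{1-11}.
    Then Theorem~\ref{thm:genus}(2) covers $a = r+1$.
    If $a \leq r$, then $S$ is smooth with $K_S = (a-r)H|_S$, and $H^1(S,\Ocal_S) = 0$ by the Lefschetz hyperplane theorem.
    So $S$ is a del Pezzo surface or a K3 surface.
    Del Pezzo surfaces are rational, and every projective K3 surface contains a rational curve by the theorem of Bogomolov and Mumford \cite[Appendix]{MM1983}.
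    In both cases $S$ is not algebraically hyperbolic.
\end{proof}

\begin{rmk}
    Class \textbf{1-1} has to be excluded from Theorem~\ref{thm:genus}(2), for a familiar reason (see \cite{ANY2026} for curves of small genus on Horikawa surfaces).
    When $a=2$, the surface $S$ is a double cover of $\PP^1 \times \PP^1$ branched along a smooth curve of bidegree $(6,6)$.
    Some ruling is tangent to the branch curve, and its preimage has a component of geometric genus at most one.
    The only case that we leave undecided is therefore class \textbf{1-11} with $a=3$, about which Theorem~\ref{thm:main} makes no assertion.
\end{rmk}

%======= Bibliography

\end{document}
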